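# The second-order capacity region of the vector Gaussian broadcast channel with private and common messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Nair found the capacity region of the two-receiver vector Gaussian broadcast channel with private and common messages. We determine the exact $\sqrt n$ term of the optimal message sizes, for every fixed error probability, at every boundary point that has positive rates and a supporting normal with distinct positive entries. We do the same for private messages to any number of receivers with arbitrary channel matrices. Dirty paper coding, superposed on the common message, is optimal to second order.

## 1. Known results and what is new

Weingarten, Steinberg and Shamai [2] found the capacity region of the vector Gaussian broadcast channel with private messages. Geng and Nair [1] solved the two-receiver case with a common message. Both results assume vanishing error and determine the logarithms of the message sizes up to $o(n)$.

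More is known for scalar channels. Converses with an $O(\sqrt n)$ remainder are in [3, 4], and second-order achievability bounds are in [5, 6]. Scarlett [7] found the dispersion of single-user dirty paper coding. The best previous result is due to Tan [8], who found the exact second-order region for **one antenna, two receivers and no common message**. That channel is degraded. To my knowledge, no exact second-order result was known for non-degraded vector Gaussian broadcast channels, or for more than two receivers.

* **Theorem 1** gives the exact second-order region in the setting of [1]: vector channel, no degradedness, private and common messages.
* **Theorem 2** gives it for private messages to any number of receivers. Its scalar two-receiver case is Tan's theorem at positive rates.

Both theorems allow correlated receiver noises. They do not cover points with a zero rate, or points where every normal has a zero entry or two equal entries, such as the interior of a sum-rate face. In the setting of Theorem 1, Corollary 9 gives a strong converse with an $O(\sqrt n)$ remainder at those points too.

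The converse has two main new steps.

1. Stability versions of the Geng–Nair rotation argument show that the output scores of every good code are nearly linear (Lemma 4 and §5.3–5.4).
2. A smoothing argument at noise variance just above $n^{-1/2}$ turns a first-order entropy inequality into a sharp second-order converse (Proposition 7).

We borrow rotation and the uniqueness argument from [1], channel enhancement from [2], and the use of the Poincaré inequality from [3]. An auxiliary Gaussian observation, combined with Gaussian functional inequalities, is also used in [8]. The local formulation and time-sharing over $O(\sqrt n)$ symbols follow [9].

## 2. Results

### 2.1 Model

Logarithms are natural. A codeword is a matrix $X\in\mathbb R^{t\times n}$, and receiver $k$ sees
$$Y_k=G_kX+Z_k .$$
The noises are jointly Gaussian with i.i.d. columns. Each $Z_k$ is standard, and different receivers' noises may be correlated.

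Every codeword satisfies $XX^T/n\in\mathcal S$. Here $\mathcal S$ is a compact convex set of positive semidefinite matrices that contains a positive definite matrix, and $0\preceq S'\preceq S\in\mathcal S$ implies $S'\in\mathcal S$. This covers covariance, total power and per-antenna constraints.

The messages $M_j$ are independent and uniform on sets $\mathcal M_j$, and $\mathbf M$ denotes all of them. Let $\mathcal C$ be the capacity region. Fix one of the following criteria, with error levels in $(0,1)$.

* **Individual:** the maximal error probability of receiver $k$ is at most $\varepsilon_k+o(1)$, for each $k$.
* **Joint:** the probability that some receiver errs is at most $\varepsilon+o(1)$. It may be maximal or averaged over messages; the answer is the same.

A vector $L$ is *achievable at* $R\in\mathcal C$ if there are codes meeting the criterion with
$$\log|\mathcal M_j|\ge nR_j+\sqrt n\,L_j-o(\sqrt n)\quad\text{for all }j.$$

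A *scheme* is a tuple $K=(K_j)$ of positive semidefinite matrices, one per message, with $\sum_jK_j\in\mathcal S$. Let $x_j\sim N(0,K_j)$ be independent, and let $y_k$ be the outputs for the one-letter input $x=\sum_jx_j$. Each theorem specifies a vector $\mathbf i$ of information densities $\imath(\cdot\,;\cdot|\cdot)$, and each coordinate of $\mathbf i$ belongs to one receiver. Put
$$r(K)=\mathbb E\,\mathbf i,\qquad \mathsf V=\mathbb E\operatorname{Cov}\big(\mathbf i\,\big|\,(x_j)_j\big),\qquad \xi\sim N(0,\mathsf V).$$

For the joint criterion, let $\mathcal Z=\{z:\mathbb P(\xi\le z)\ge1-\varepsilon\}$. For the individual criterion, let $\mathcal Z$ be the set of $z$ such that, for every $k$,
$$\mathbb P(\xi_i\le z_i\text{ for all coordinates }i\text{ of receiver }k)\ge1-\varepsilon_k .$$
The set $\mathcal Z$ is closed and bounded below. It is convex because Gaussian distribution functions are log-concave.

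### 2.2 Private and common messages

Receiver $k\in\{1,2\}$ wants $(M_0,M_k)$. Let
$$\mathbf i=\big(\imath(x_1;y_1|x_0,x_2),\ \ \imath(x_1;y_1|x_0,x_2)+\imath(x_0;y_1),\ \ \imath(x_2;y_2|x_0),\ \ \imath(x_2;y_2|x_0)+\imath(x_0;y_2)\big).$$
Let $r'(K)$ be the mean vector for the other encoding order, in which the private terms are $\imath(x_1;y_1|x_0)$ and $\imath(x_2;y_2|x_0,x_1)$.

For a triple $R$ write $\bar R=(R_1,R_0+R_1,R_2,R_0+R_2)$. For $\lambda=(b_1,a_1,b_2,a_2)$ put
$$\mu(\lambda)=(a_1+a_2,\ a_1+b_1,\ a_2+b_2),\qquad F(\lambda)=\max_K\max\{\lambda\cdot r(K),\ \lambda\cdot r'(K)\}.$$
Thus $\lambda\cdot\bar R=\mu(\lambda)\cdot R$. The cone of multipliers at $R$ is
$$\mathcal N=\{\lambda\ge0:\ a_1\ge b_2,\ a_2\ge b_1,\ F(\lambda)=\lambda\cdot\bar R\}.$$

**Theorem 1.** Let $G_1,G_2$ be invertible, as in [1]. Let $R$ have positive entries and maximize $\mu\cdot R$ over $\mathcal C$ for some $\mu_0>\mu_2>\mu_1>0$. Then there is a unique scheme $K$ with $r(K)=\bar R$. With $\mathcal Z$ computed from this scheme, $L$ is achievable at $R$ if and only if
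$$\text{there is }z\in\mathcal Z\text{ with }\ \lambda\cdot(\bar L+z)\le0\ \text{ for all }\lambda\in\mathcal N .$$

Common rate can always be used as private rate, so every normal at such a point has $\mu_0\ge\max(\mu_1,\mu_2)$. Up to exchanging the receivers, the hypothesis therefore asks only for a normal with distinct positive entries. The boundary need not be smooth at $R$. Section 8 gives an example.

### 2.3 Private messages to any number of receivers

Receiver $k\in\{1,\dots,m\}$ wants $M_k$. Let $\mathbf i_k=\imath(x_k;y_k|x_{k+1},\dots,x_m)$. Write
$$S_k=K_1+\dots+K_k,\qquad \Pi_k(S)=(I+G_kSG_k^T)^{-1}.$$

**Theorem 2.** Let $\mathcal S=\{S\succeq0:\operatorname{tr}S\le P\}$, and let the $G_k$ be arbitrary, possibly rectangular or singular. Let $R$ have positive entries and maximize $\mu\cdot R$ over $\mathcal C$ for some $0<\mu_1<\dots<\mu_m$. Let $K$ maximize $\mu\cdot r(K)$. Then $r(K)=R$, and $L$ is achievable at $R$ if and only if
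$$\mu\cdot L\le-\min_{z\in\mathcal Z}\mu\cdot z .$$
For the individual criterion, with $\Phi$ the standard normal distribution function, this reads
$$\sum_k\mu_kL_k\le\sum_k\mu_k\sqrt{\operatorname{tr}D_k-\tfrac12\operatorname{tr}D_k^2}\ \ \Phi^{-1}(\varepsilon_k),\qquad D_k=\Pi_k(S_{k-1})-\Pi_k(S_k).$$

### 2.4 Layers and the dispersion matrix

The *layers* are the following nested sets of messages:

* in Theorem 1, $\emptyset\subset\{M_0\}\subset\{M_0,M_2\}\subset\mathbf M$;
* in Theorem 2, $M_{>k}=\{M_{k+1},\dots,M_m\}$ for $0\le k\le m$.

For a layer $M$, let $S_M$ be the sum of the $K_j$ over the messages outside $M$. Each coordinate of $\mathbf i$ is a signed sum, over layers $M$, of terms $\log p(y_k\,|\,x_j:M_j\in M)$.

Take two such terms $(k,M)$ and $(l,M')$ with $M\supset M'$. Put $\Pi=\Pi_k(S_M)$ and $\Pi'=\Pi_l(S_{M'})$, and let $C_{kl}$ be the cross-covariance of the two noises. Expanding the quadratic forms shows that their expected conditional covariance is
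$$\operatorname{tr}(G_k^T\Pi C_{kl}\Pi'G_lS_M)+\tfrac12\operatorname{tr}(\Pi C_{kl}\Pi'C_{kl}^T).\tag{1}$$
For $k=l$ this equals $\operatorname{tr}\Pi'-\frac12\operatorname{tr}\Pi\Pi'$, which gives the variances in Theorem 2.

In Theorem 1, define $D_1,D_2$ as in Theorem 2 and put $\hat D_k=D_k+\Pi_k(K_1+K_2)-\Pi_k(K_0+K_1+K_2)$. The block of $\mathsf V$ for receiver $k$ is
$$\begin{pmatrix}\operatorname{tr}D_k-\frac12\operatorname{tr}D_k^2&\operatorname{tr}D_k-\frac12\operatorname{tr}D_k\hat D_k\\[2pt] \operatorname{tr}D_k-\frac12\operatorname{tr}D_k\hat D_k&\operatorname{tr}\hat D_k-\frac12\operatorname{tr}\hat D_k^2\end{pmatrix}.$$
At positive rates all diagonal entries of $\mathsf V$ are positive, so the distribution function of $\xi$ is continuous.

## 3. Nearly Gaussian sequences

Random matrices below have $n$ columns, a fixed number of rows, and $\mathbb E|U|^2=O(n)$, where $|\cdot|$ is the Frobenius norm. Write $U\approx U'$ if $\mathbb E|U-U'|^2=o(n)$. Let $\gamma_\Sigma$ be the law with i.i.d. $N(0,\Sigma)$ columns. A *noise* has law $\gamma_N$ with $N\succ0$, and is independent of the signal and of all conditioning variables.

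Let $\rho(Y|\mathcal F)=\nabla\log p(Y|\mathcal F)$ be the score, and $J(Y|\mathcal F)=\mathbb E|\rho(Y|\mathcal F)|^2$. Let $Y^s$ be $Y$ plus an independent standard Brownian motion at time $s$. For $Y=U+Z$ with noise $Z\sim\gamma_N$, we use the standard identities
$$\rho(Y|\mathcal F)=-N^{-1}\mathbb E[Z|Y,\mathcal F],\qquad \rho(Y^s|\mathcal F)=\mathbb E[\rho(Y|\mathcal F)\,|\,Y^s,\mathcal F].\tag{2}$$
Also, $h(Y^s|\mathcal F)$ is concave in $s$, with derivative $\frac12J(Y^s|\mathcal F)$.

Call $Y$ **$\Sigma$-Gaussian given $\mathcal F$** if, on an extension of the probability space, $Y\approx\Gamma$ for some $\Gamma\sim\gamma_\Sigma$ independent of $\mathcal F$.

**Lemma 3.** Let $Y=U+Z$ with noise $Z\sim\gamma_N$, and let $\Sigma=K+N$ with $K\succeq0$.

(a) $Y$ is $\Sigma$-Gaussian given $\mathcal F$ if and only if $\mathbb E\,D(P_{Y|\mathcal F}\|\gamma_\Sigma)=o(n)$. A sufficient condition is $\rho(Y|\mathcal F)\approx-\Sigma^{-1}Y$.

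Now suppose that $Y$ is $\Sigma$-Gaussian given $\mathcal F$.

(b) We have $h(Y|\mathcal F)=h(\gamma_\Sigma)+o(n)$ and $\mathbb E[U|\mathcal F]\approx0$. In $L^1$, $UU^T/n\to K$, and $UA^T/n\to0$ for every $\mathcal F$-measurable $A$.

(c) If $I(U;\mathcal F'|\mathcal F)=o(n)$, then $Y$ is $\Sigma$-Gaussian given $(\mathcal F,\mathcal F')$.

(d) Suppose $H^TH\preceq N^{-1}$ as quadratic forms on $\operatorname{range}K$, and $Z'$ is a standard noise. Then $HU+Z'$ is $(I+HKH^T)$-Gaussian given $\mathcal F$.

*Proof.* (a) The definition says that $\mathbb E\,W_2^2(P_{Y|\mathcal F},\gamma_\Sigma)=o(n)$. Let $\mathcal I$ denote Fisher information relative to $\gamma_\Sigma$. The Talagrand, logarithmic Sobolev and HWI inequalities (see [10]) give
$$W_2^2\le2\|\Sigma\|D,\qquad D\le\tfrac12\|\Sigma\|\,\mathcal I,\qquad D\le W_2\sqrt{\mathcal I}.$$
By (2), $\mathbb E\,\mathcal I=O(n)$. Averaging these inequalities over $\mathcal F$ proves (a).

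(b) Use $U+Z\approx\Gamma$, the law of large numbers, and the independence of each of $Z$ and $\Gamma$ from $\mathcal F$. The entropy statement then follows from (a).

(c) The relative entropy increases by $I(Y;\mathcal F'|\mathcal F)=o(n)$.

(d) Write $K=EE^T$ with $E$ of full column rank, and put $A=HE(E^TN^{-1}E)^{-1}E^TN^{-1}$. Then $AE=HE$, and the hypothesis gives $ANA^T\preceq I$. By (b), the component of $U$ orthogonal to $\operatorname{range}K$ is $\approx0$, so $AU\approx HU$. Take an independent $Z''\sim\gamma_{I-ANA^T}$. Then $HU+(AZ+Z'')\approx A\Gamma+Z''$, and the right side has the required law. ∎

**Lemma 4 (stability of rotation).** Let $\Gamma\sim\gamma_K$ and the noises $Z_1\sim\gamma_{N_1}$, $Z_2\sim\gamma_{N_2}$ be independent of each other and of $(X,M)$. Put
$$Y'=cX+s\Gamma+Z_1,\qquad Y''=-sX+c\Gamma+Z_2 .$$
Suppose that $I(Y';Y''|M)=o(n)$ uniformly over $c^2+s^2=1$. Then for each $k=1,2$ there are

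* an output $\Omega$ of a channel with input $X$, with $I(X;\Omega)=o(n)$, and
* a function $\bar X$ of $(M,\Omega)$,

such that $X-\bar X+Z_k$ is $(K+N_k)$-Gaussian given $(M,\Omega)$.

*Proof.* Replacing $(c,s)$ by $(-s,c)$ exchanges the roles of the receivers, so take $k=1$. Let $s\downarrow0$ and $c\to1$ so slowly that $I(Y';Y''|M)=o(ns^2)$.

Let $(\rho',\rho'')$ be the joint score of $(Y',Y'')$ given $M$, and let $\bar\rho=\rho(Y''|M)$. If we add Brownian motion to $Y''$, then $I(Y';Y''|M)$ decreases at rate $\frac12\mathbb E|\rho''-\bar\rho|^2$. So after replacing $N_2$ by $N_2+\tau I$ for a suitable $\tau\in[0,1]$, we have
$$\mathbb E|\rho''-\bar\rho|^2=o(ns^2).$$

Put $\hat X=\mathbb E[X|Y',Y'',M]$ and $\bar X=\mathbb E[X|Y'',M]$. By (2),
$$\begin{aligned}(N_1+s^2K)\rho'+csK\rho''&=c\hat X-Y',\\ csK\rho'+(N_2+c^2K)\rho''&=-s\hat X-Y'',\\ (N_2+c^2K)\bar\rho&=-s\bar X-Y''.\end{aligned}$$
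Subtract the third line from the second and divide by $s$ to get $\hat X\approx\bar X-K\rho'$. The first line gives $N_1\rho'\approx\hat X-Y'$. Hence
$$\rho'\approx-(K+N_1)^{-1}(Y'-\bar X).$$
Now $\rho'=\rho(Y'|M,Y'')$ and $Y'\approx X+Z_1$. Apply Lemma 3(a) with $\Omega=Y''$, for which $I(X;\Omega)=O(ns^2)$. ∎

### Application to codes

We apply Lemma 4 finitely many times to a codeword $X$. Generate the resulting observations independently given $X$, and independently of the channel noises. Let $\Omega$ be their collection, so that $I(X;\Omega)=o(n)$. For a layer $M$ put
$$u_M=X-\mathbb E[X|M,\Omega].$$

Call the pair $(k,M)$ **Gaussian** if $G_ku_M+Z_k$ is $\Pi_k(S_M)^{-1}$-Gaussian given $(M,\Omega)$. For invertible $G_k$, Lemma 4 with $K=S_M$ and $N_k=(G_k^TG_k)^{-1}$ gives this property. Indeed, Lemma 3(c) lets us condition on all of $\Omega$, and Lemma 3(b) then gives $\bar X\approx\mathbb E[X|M,\Omega]$.

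If each layer is Gaussian for some receiver with invertible gain, then Lemma 3(b) gives
$$u_Mu_{M'}^T/n\to S_M\ \text{ in }L^1\qquad\text{for all layers }M\supset M'.\tag{3}$$
Here we used that $u_{M'}-u_M$ is a function of $(M,\Omega)$.

With $\Pi=\Pi_k(S_M)$, define
$$j_{k,M}=\operatorname{tr}\Pi,\qquad Q_{k,M}=-\langle Z_k,\Pi G_ku_M\rangle-\tfrac12\big(\langle Z_k,\Pi Z_k\rangle-n\operatorname{tr}\Pi\big),$$
$$\ell_{k,M}=\nabla_{Z_k}Q_{k,M}=-\Pi(G_ku_M+Z_k).$$
Let $Q_i$ and $j_i$ be the signed sums of these quantities that correspond to coordinate $i$ of $\mathbf i$. For deterministic $u_M$ satisfying (3),
$$(Q_i)_i/\sqrt n\ \Rightarrow\ N(0,\mathsf V).\tag{4}$$
To see this, note that the rows of the $u_M$ span a space of bounded dimension. After a rotation of $\mathbb R^n$, the linear terms involve only boundedly many noise columns, and those columns contribute $O_P(1)$ to the quadratic terms. The linear terms are Gaussian, the central limit theorem applies to the quadratic terms, and the limiting covariances are (1).

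For a fixed receiver $k$ and any set $M$ of messages, write
$$h_M(s)=h(Y_k^s|M),\qquad \rho^M_s=\rho(Y_k^s|M),\qquad J_M(s)=J(Y_k^s|M).$$
These are not conditioned on $\Omega$. Call $(k,M)$ **regular with data $(Q,j)$** if $\rho_0^M\approx\nabla_{Z_k}Q$ and $J_M(\delta)=nj+o(n)$ uniformly for $0\le\delta\le n^{-1/4}$.

**Lemma 5.** Let $(k,M)$ be Gaussian, and drop the subscripts $k,M$. Then $h(s)=h(\gamma_{\Pi^{-1}+sI})+o(n)$ for each fixed $s\ge0$. Moreover, uniformly for $0\le\delta\le n^{-1/4}$:

(a) $\mathbb E|\rho_\delta-\ell|^2=J(\delta)-nj+o(n)$.

(b) Some function $d$ of $(Y^\delta,M)$ satisfies $d\approx\ell$.

(c) If $Gu+\sqrt{1-\sigma}\,Z$ is $(\Pi^{-1}-\sigma I)$-Gaussian given $(M,\Omega)$ for some $\sigma\in(0,1)$, then $(k,M)$ is regular with data $(Q,j)$.

*Proof.* By Lemma 3(b) and $I(X;\Omega)=o(n)$, both $h(Y^s|M)$ and $h(Y^s|M,\Omega)$ have the stated value. By concavity, both Fisher informations equal $n\operatorname{tr}(\Pi^{-1}+sI)^{-1}+o(n)$ for each fixed $s>0$. Choose $s=s_n\to0$, with $s_n\ge n^{-1/4}$, so slowly that both equal $nj+o(n)$.

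Put $\hat Y=Y^s-G\,\mathbb E[X|M,\Omega]$. Integration by parts gives
$$\mathbb E|\rho(Y^s|M,\Omega)+\Pi\hat Y|^2=J(Y^s|M,\Omega)-2nj+\mathbb E|\Pi\hat Y|^2=o(n).$$
The score $\rho_s$ is a conditional expectation of $\rho(Y^s|M,\Omega)$, and their second moments differ by $o(n)$. Hence $\rho_s\approx\ell$.

By (2), $\mathbb E|\rho_\delta-\rho_s|^2=J(\delta)-J(s)$, which proves (a). For (b), let $d$ be the average of $\rho_s$ over the increment $Y^s-Y^\delta$. Since $\ell$ does not involve that increment, Jensen's inequality gives $d\approx\ell$.

In (c), the entropy asymptotics extend to $s>-\sigma$, where $Y^s$ means the output with noise variance $1+s$. Concavity gives $J(0)=nj+o(n)$. Now use (a) and the monotonicity of $J$. ∎

## 4. A general second-order converse

Suppose $L$ is achievable at $R$. By discarding messages, at random under the average criterion, we may assume that $\log|\mathcal M_j|=nR_j+\sqrt nL_j+o(\sqrt n)$.

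Under the average criterion, fix $\varepsilon'\in(\varepsilon,1)$ and keep only the message tuples with error at most $\varepsilon'$. By Markov's inequality a constant fraction remains. It suffices to prove the converse with $\varepsilon'$. Indeed, the vectors $z$ obtained below are bounded below and satisfy a linear inequality with positive coefficients, so they have a limit point as $\varepsilon'\downarrow\varepsilon$.

From now on, $\mathbf M$ is uniform on a set containing a fraction at least $\kappa>0$ of all tuples, and the criterion holds on that set in maximal form. Let $\mathcal E_k$ be the event that receiver $k$ is correct. Then $\mathbb P(\mathcal E_k|\mathbf M)\ge p$ for a constant $p>0$. We allow decoder $k$ to use randomness independent of $(\mathbf M,Z_k)$.

To each coordinate $i$ of receiver $k$, attach sets of messages $A_i\subset B_i$.

* In Theorem 1, $B_i=\{M_0,M_k\}$. We take $A_i=\{M_0\}$ for the receiver's first coordinate and $A_i=\emptyset$ for its second.
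* In Theorem 2, $A_k=M_{>k}$ and $B_k=M_{>k-1}$. Here we put $\bar R=R$ and $\bar L=L$.

Let $\beta_i=n\bar R_i+\sqrt n\bar L_i+o(\sqrt n)$ be the logarithm of the alphabet size of $B_i\setminus A_i$. Put
$$I_i(\delta)=I(B_i;Y_k^\delta|A_i),\qquad r(\delta)=r\big(K/(1+\delta)\big).$$

**Lemma 6.** (a) Let $\hat Y$ be $Y_k$ or $(Y_k,Y_k^\delta)$. Let $q$ be any conditional density, and put $\iota=\log\frac{p(\hat Y|B_i)}{q(\hat Y|A_i)}$. Then $\mathbb E[(\beta_i-\iota)^+;\mathcal E_k]\le1/\kappa$.

(b) $\beta_i-O(\sqrt n)\le I_i(0)\le\beta_i$.

*Proof.* (a) Each value of $B_i$ has at most $1/\kappa$ times its uniform probability. On $\{\iota\le\beta_i-w\}$, the numerator of the likelihood ratio is at most $e^{\beta_i-w}q$. Summing over decoding regions gives $\mathbb P(\mathcal E_k,\ \iota\le\beta_i-w)\le e^{-w}/\kappa$. Integrate over $w>0$.

(b) This is the argument of [3]. Take $\hat Y=Y_k$ and $q=p(\cdot|A_i)$. The gradient of $\iota$ in $Z_k$ is $G_k(\mathbb E[X|Y_k,B_i]-\mathbb E[X|Y_k,A_i])$, which has norm $O(\sqrt n)$. The Gaussian Poincaré inequality gives $\operatorname{Var}(\iota|\mathbf M)=O(n)$. Hence
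$$p\,\mathbb E\big(\beta_i-\mathbb E[\iota|\mathbf M]\big)^+\le1/\kappa+O(\sqrt n).$$
This gives the lower bound. The upper bound is trivial. ∎

**Proposition 7.** Suppose that $r(K)=\bar R$, that (3) holds, and that:

1. each $(k,A_i)$ is Gaussian;
2. each $(k,B_i)$ is regular with data $(Q_{k,A_i}+Q_i,\ j_{k,A_i}+j_i)$;
3. $\mathcal N$ is a set of nonnegative vectors containing a strictly positive one, and each $\lambda\in\mathcal N$ satisfies, for small $\delta\ge0$,
$$\lambda\cdot I(\delta)\le n\,\lambda\cdot r(\delta)+O(1+n\delta^2).$$

Then some $z\in\mathcal Z$ satisfies $\lambda\cdot(\bar L+z)\le0$ for all $\lambda\in\mathcal N$.

The difficulty is that, given $A_i$, the receiver is at a decoding threshold, so $\rho_0^{A_i}$ need not be nearly linear. We add just enough noise to pass the threshold, and then reverse that step at a known cost.

*Proof.* **Step 1: passing the threshold.** Put $\delta=T/\sqrt n$ and
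$$f_i(T)=\frac{I_i(\delta)-nr_i(\delta)}{\sqrt n}-\bar L_i,\qquad e_i(T)=\frac{J_{A_i}(\delta)}n-j_{k,A_i}.$$
The function $e_i$ is nonincreasing, and $e_i\ge-o(1)$ by Lemma 5(a). We have $I_i=h_{A_i}-h_{B_i}$ and $\frac{d}{d\delta}r_i(\delta)=-j_i/2+O(\delta)$. So hypotheses 2 and 3 and Lemma 6(b) give, uniformly for $T\le n^{1/8}$,
$$f_i'(T)=\tfrac12e_i(T)+o(1),\qquad f_i(0)\ge-O(1),\qquad \lambda\cdot f(T)\le-\lambda\cdot\bar L+o(1).\tag{5}$$

The errors in Lemma 5 and hypothesis 2 are uniform in $\delta$. We can therefore let $T=T_n\to\infty$ so slowly that every error below of the form $\delta\cdot o(n)$ is $o(\sqrt n)$. Then $f_i(T)\ge\frac T2e_i(T)-O(1)$. Using a strictly positive $\lambda$ in (5) gives $e_i(T)\to0$. By Lemma 5(a),
$$\rho_\delta^{A_i}\approx\ell_{k,A_i}.\tag{6}$$

**Step 2: reversing the added noise.** Fix $i$ and drop the index $k$. Write $A=A_i$, $B=B_i$ and $Y^\delta=Y+\sqrt\delta Z'$. Let $p_\delta$ denote densities of $Y^\delta$, and take $d\approx\ell_A$ from Lemma 5(b).

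Define $q(\cdot|A)$ as follows. Draw $Y^\delta$ from its true law given $A$, and then draw $Y$ from $N(Y^\delta+\delta d,\ \delta I)$. The log-likelihood ratio of Lemma 6(a) is
$$\iota_i=\log p_0(Y|B)-\log p_\delta(Y^\delta|A)+\sqrt\delta\langle Z',d\rangle+\tfrac\delta2|d|^2 .$$

Write $Z'=\frac{\sqrt\delta}{1+\delta}(Z+\sqrt\delta Z')+Z^\perp$. Then $Z^\perp$ is independent of $(Y^\delta,\mathbf M)$, so $\sqrt\delta\langle Z^\perp,d\rangle$ has $L^2$ norm $O(\sqrt{\delta n})=o(\sqrt n)$. Since $d\approx\ell_A$, we have in $L^1$
$$\langle Z+\sqrt\delta Z',d\rangle/n\to-j_A,\qquad |d|^2/n\to j_A .$$
So the last two terms of $\iota_i$ sum to $-\frac12\delta nj_A+o_{L^1}(\sqrt n)$.

**Step 3: fluctuations.** Define a function $z_i$ of $\mathbf M$ by
$$\sqrt n\,z_i=\mathbb E\big[\log p_0(Y|B)-\log p_\delta(Y^\delta|A)\,\big|\,\mathbf M\big]-\tfrac12\delta nj_A-\beta_i .$$
Condition on $(\mathbf M,\Omega)$, and regard $\log p_0(Y|B)-\log p_\delta(Y^\delta|A)-Q_i$ as a function of $(Z,Z')$. Its gradient is
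$$\big(\rho_0^B-\rho_\delta^A-\nabla Q_i,\ -\sqrt\delta\,\rho^A_\delta\big),$$
which is $\approx0$ by (6) and hypothesis 2. Also $Q_i$ has conditional mean zero. The Poincaré inequality gives
$$\iota_i=\beta_i+\sqrt n\,z_i+Q_i+o_{L^1}(\sqrt n).$$
By Lemma 6(a),
$$\mathbb E\big[(z_i+Q_i/\sqrt n)^-;\ \mathcal E_k\big]\to0.\tag{7}$$

Hypothesis 2 also gives $h_B(\delta)-h_B(0)=\frac12\delta n(j_A+j_i)+o(\sqrt n)$. Therefore
$$\mathbb Ez_i=\frac{I_i(\delta)+\frac12\delta nj_i-\beta_i}{\sqrt n}+o(1)=f_i(T)+o(1).\tag{8}$$

**Step 4: the limit.** We have
$$p\,z_i^-\le\mathbb E\big[(z_i+Q_i/\sqrt n)^-;\mathcal E_k\,\big|\,\mathbf M\big]+\mathbb E\big[|Q_i|/\sqrt n\,\big|\,\mathbf M\big].$$
The first term tends to zero in $L^1$, and the second is bounded in $L^2$. So $z_i^-$ is uniformly integrable. By (5) and (8) with a strictly positive $\lambda$, the vector $z$ is bounded in $L^1$. Along a subsequence it converges in law to an integrable $z^*$. Fatou's lemma gives
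$$\lambda\cdot\mathbb Ez^*\le-\lambda\cdot\bar L\qquad(\lambda\in\mathcal N).$$

Consider the joint criterion and fix $\eta>0$. By (7) and the error bound for each tuple,
$$\mathbb P(-Q_i/\sqrt n\le z_i+\eta\text{ for all }i\mid\mathbf M)\ge1-\varepsilon-o_P(1).$$
By (3) and (4), the conditional distribution function of $-(Q_i)_i/\sqrt n$ converges in probability to that of $\xi$. The convergence is uniform because the limit is continuous. Letting $n\to\infty$ and then $\eta\to0$ gives $z^*\in\mathcal Z$ almost surely. For the individual criterion, argue in the same way for each receiver.

Since $\mathcal Z$ is closed and convex, $\mathbb Ez^*\in\mathcal Z$. ∎

## 5. The converse in Theorem 1

We verify the hypotheses of Proposition 7. They depend only on the marginal channels, so we may take the noises to be independent. Multiplying $Y_k$ by $G_k^{-1}$ gives $X$ plus a noise of covariance $N_k=(G_k^TG_k)^{-1}$.

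### 5.1 The first-order inequality

Let $a_1,a_2\ge0$, and let $\mu=\mu(\lambda)$ satisfy $\mu_0\ge\mu_2\ge\mu_1\ge0$. For now the $b_k$ may be negative. For auxiliaries $W,V$ with $W$ a function of $V$, put
$$\mathcal L=a_1I(W;Y_1)+a_2I(W;Y_2)+\mu_2I(V;Y_2|W)+\mu_1I(X;Y_1|V).$$
In terms of entropies,
$$\mathcal L=\sum_ka_kh(Y_k)+\big[b_2h(Y_2|W)-a_1h(Y_1|W)\big]+\big[\mu_1h(Y_1|V)-\mu_2h(Y_2|V)\big]-\mu_1h(Z_1).\tag{9}$$

We use the following result of Geng and Nair [1, Theorem 2, Corollary 2 and §3.2].

> For $n=1$, the maximum of $\mathcal L$ subject to $\mathbb EXX^T\preceq S$ is attained by a sum $X=x_0+x_1+x_2$ of independent centred Gaussians, with $W=x_0$ and $V=(x_0,x_2)$.

It is proved there for strictly ordered $\mu$, and extends to ties by continuity in the weights.

Let $F_\tau$ be $F$ with $\mathcal S$ replaced by $\tau\mathcal S$. Then $F_\tau(\lambda)$ is the one-letter maximum of $\mathcal L$ subject to $\mathbb EXX^T\in\tau\mathcal S$. To see this, we need only check that the other encoding order does not exceed that maximum. Take $V=(x_0,U)$, where $U$ is the dirty paper auxiliary for receiver 2 against $x_1$ (see (19)). Then
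$$\begin{aligned}I(U;y_2|x_0)&=I(x_2;y_2|x_0,x_1)+I(U;x_1|x_0),\\ I(x;y_1|V)&\ge I(x_1;y_1|x_0)-I(U;x_1|x_0).\end{aligned}$$
Since $\mu_2\ge\mu_1$, this gives $\mathcal L\ge\lambda\cdot r'(K)$. Placing a time-sharing variable in $W$ shows that $F_\tau(\lambda)$ is concave in $\tau$.

Split the columns of an input into two groups, with outputs $Y_k'$ and $Y_k''$. For any conditioning variable $C$ and $k=1,2$,
$$h(Y_k',Y_k''|C)=h(Y_k'|C,Y_2'')+h(Y_k''|C,Y_1')+I(Y_1';Y_2''|C).\tag{10}$$
Apply this to the brackets in (9), and use subadditivity for $h(Y_k)$. We find that $\mathcal L$ is at most the sum of its values on the two groups, with enlarged auxiliaries, minus
$$(\mu_0-\mu_2)I(Y_1';Y_2''|W)+(\mu_2-\mu_1)I(Y_1';Y_2''|V).$$
Induction and time-sharing give $\mathcal L\le nF_\tau(\lambda)$ whenever $\mathbb EXX^T/n\in\tau\mathcal S$.

For our code, take $W=M_0$ and $V=(M_0,M_2)$. We have $I(M_1;M_2|M_0)\le\log(1/\kappa)$, so
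$$I(M_1;Y_1^\delta|M_0)\le I(X;Y_1^\delta|V)+O(1).$$
Hence $\lambda\cdot I(\delta)\le\mathcal L+O(1)$ at noise variance $1+\delta$. Rescaling gives
$$\lambda\cdot I(\delta)\le nF_{1/(1+\delta)}(\lambda)+O(1).\tag{11}$$
In particular, $\mu(\lambda)\cdot R'\le F(\lambda)$ for all $R'\in\mathcal C$. Exchanging the receivers shows that (11) and the concavity in $\tau$ also hold when $\mu_0\ge\mu_1\ge\mu_2\ge0$. So they hold for every $\lambda\in\mathcal N$.

Finally, take independent $n$-letter systems $(X,W,V)$ and $(\hat X,\hat W,\hat V)$ that satisfy the constraint in expectation, with $\mathbb E\hat X=0$. Let $\Delta,\hat\Delta$ be their deficits $nF(\lambda)-\mathcal L$. Rotating the inputs to $cX+s\hat X$ and $-sX+c\hat X$ preserves the joint value of $\mathcal L$. Each rotated input still satisfies the constraint. The splitting inequality therefore gives
$$(\mu_0-\mu_2)I(Y_1';Y_2''|W,\hat W)+(\mu_2-\mu_1)I(Y_1';Y_2''|V,\hat V)\le\Delta+\hat\Delta.\tag{12}$$

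### 5.2 The optimal scheme

**Lemma 8.** Under the hypotheses of Theorem 1, there is a strictly positive $\lambda^\circ\in\mathcal N$ with $\mu(\lambda^\circ)=\mu$. The maximizer $K$ of $\lambda^\circ\cdot r(K)$ is unique and satisfies $r(K)=\bar R$. Moreover, as quadratic forms,
$$N_2^{-1}\prec N_1^{-1}\ \text{ on }\operatorname{range}K_1,\qquad (K_1+N_1)^{-1}\prec(K_1+N_2)^{-1}\ \text{ on }\operatorname{range}K_2.\tag{13}$$

*Proof.* **Uniqueness.** Let $\mu(\lambda)$ be strictly ordered, with $a_k\ge0$. Apply (12) with $c=s$ to two Gaussian maximizers. Both conditional cross-covariances vanish, so the maximizers have the same $K_1$ and the same $K_1+K_2$. The objective is strictly concave in $K_0$, so they coincide. Consequently $\max_K\lambda\cdot r(K)$ is differentiable at such $\lambda$, with gradient $r(K)$.

**Choice of $\lambda^\circ$.** Let $\lambda^\circ$ minimize $F$ on the segment $\{\mu(\lambda)=\mu,\ a_1,a_2\ge0\}$, and let $K$ be its maximizer. The derivative of $F$ along the segment is $I(x_0;y_1)-I(x_0;y_2)$. So minimality gives
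$$\sum_ka_kI(x_0;y_k)=\mu_0\min_kI(x_0;y_k).$$
Thus $F(\lambda^\circ)$ is the $\mu$-weighted sum of a triple achievable by superposition and dirty paper coding. With (11), this gives $F(\lambda^\circ)=\max_{R'\in\mathcal C}\mu\cdot R'$.

The function $F(\lambda)-\lambda\cdot\bar R$ vanishes at $\lambda^\circ$ and is nonnegative nearby, provided $a_k\ge0$. Varying $b_1,b_2$ shows that the private rates of $K$ are $R_1,R_2$. Hence $K_1,K_2\ne0$.

**Stationarity.** Put $q_k(v)=v^T(K_1+N_k)^{-1}v$ and $\hat q_k(v)=v^T(K_1+K_2+N_k)^{-1}v$. Let $v\in\operatorname{range}K_1$ and $w\in\operatorname{range}K_2$. Moving $\epsilon vv^T$ from $K_1$ to $K_2$ in (9) gives
$$\mu_2q_2(v)\le\mu_1q_1(v).\tag{14}$$

Next decrease $K_1$ by $\epsilon vv^T$ and $K_1+K_2$ by $\epsilon(v+w)(v+w)^T$, keeping the total fixed. The new $K_2$ is $K_2-\epsilon(vw^T+wv^T+ww^T)$. Since $w\in\operatorname{range}K_2$, it is positive semidefinite after adding $O(\epsilon^2)I$. Rescaling by $1-O(\epsilon^2)$ then restores the constraint. Hence
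$$\mu_2q_2(v)-\mu_1q_1(v)+a_1\hat q_1(v+w)-b_2\hat q_2(v+w)\le0.\tag{15}$$

**Positivity.** Taking $v=0$ gives $a_1\hat q_1\le b_2\hat q_2$ on $\operatorname{range}K_2$. So $b_2\ge0$. Then $a_1=b_2+\mu_0-\mu_2>b_2\ge0$, which in turn forces $b_2>0$.

Now take $v\neq0$, $g=(K_1+N_1)^{-1}v$ and $w=K_2g$, and put $\omega=g^TK_2g$. Then $\hat q_1(v+w)=q_1(v)+\omega$. Also
$$\hat q_2(v+w)=\max_y\{2y^T(v+w)-y^T(K_1+N_2)y-y^TK_2y\}\le q_2(v)+\omega .$$
So (15) gives $b_1q_1(v)\ge a_2q_2(v)+(a_1-b_2)\omega$. Hence $b_1\ge0$. Then $a_2=b_1+\mu_0-\mu_1>0$, which forces $b_1>0$.

We may now vary $a_1,a_2$ in both directions, and this gives $r(K)=\bar R$. Any scheme with this rate vector maximizes $\lambda^\circ\cdot r$, so it equals $K$.

**Proof of (13).** By (14), $q_2<q_1$ on nonzero vectors of $\operatorname{range}K_1$. Since $a_1>b_2$, we have $\hat q_1<\hat q_2$ on nonzero vectors of $\operatorname{range}K_2$. For $E$ of full column rank,
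$$\big(E^T(EE^T+N)^{-1}E\big)^{-1}=I+(E^TN^{-1}E)^{-1}.$$
Apply this with $EE^T=K_1$ and $N=N_k$, and then with $EE^T=K_2$ and $N=K_1+N_k$. ∎

For $\lambda\in\mathcal N$, the concave function $F_\tau(\lambda)$ lies above the smooth function $\lambda\cdot r(\tau K)$ and touches it at $\tau=1$. They share a tangent there, so $F_\tau(\lambda)\le\lambda\cdot r(\tau K)+O((\tau-1)^2)$. With (11), this proves hypothesis 3.

### 5.3 All layers are Gaussian

Take $\lambda=\lambda^\circ$. By Lemma 6(b), the code has deficit $O(\sqrt n)$. Apply (12), taking the second system to be $n$ independent copies of the Gaussian maximizer. Subtract the Gaussian components on which we condition. What remains is the hypothesis of Lemma 4, both for $M=M_0$ with covariance $K_1+K_2$, and for $M=(M_0,M_2)$ with covariance $K_1$. So these two layers are Gaussian for both receivers.

By Lemma 5, the brackets in (9) now have their Gaussian values up to $o(n)$. Hence $\sum_ka_kh(Y_k)$ is at least its Gaussian value minus $o(n)$.

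Let $\hat S$ be a limit point of $\mathbb EXX^T/n$. Then $\hat S\in\mathcal S$, and $\hat S\succeq K_1+K_2$ by Lemma 3(b). By the maximum entropy bound, replacing $K_0$ by $\hat S-K_1-K_2$ gives another maximizer. Uniqueness forces $\hat S=K_0+K_1+K_2$.

Since $a_1,a_2>0$, each $Y_k$ is therefore within relative entropy $o(n)$ of its Gaussian law. By Lemma 3(a)–(c), $(k,\emptyset)$ is Gaussian. The layer $\mathbf M$ is trivially Gaussian. This proves (3) and hypothesis 1.

### 5.4 Regularity

We use the subscripts $0$, $01$ and $02$ for $\{M_0\}$, $\{M_0,M_1\}$ and $\{M_0,M_2\}$.

**Receiver 2.** By (13), for small $\sigma>0$ we may apply Lemma 3(d) to $u_{02}$ with $N=N_1$ and $H=(1-\sigma)^{-1/2}G_2$. Lemma 5(c) then gives hypothesis 2.

**Receiver 1.** The set $\{M_0,M_1\}$ is not a layer, so it needs a separate argument. Put
$$\ell=-Z_1-\ell_{1,02}+\ell_{1,0},\qquad j=t-j_{1,02}+j_{1,0}.$$
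For both coordinates of receiver 1, hypothesis 2 asks that $\rho_0^{01}\approx\ell$ and $J_{01}(\delta)=nj+o(n)$. By (3), $\mathbb E\langle\ell_{1,M},\ell_{1,M'}\rangle=nj_{1,M'}+o(n)$ for $M\supset M'$. Hence $\mathbb E|\ell|^2=nj+o(n)$.

Define
$$v=u_0-u_{02},\qquad y=u_0+G_1^{-1}Z_1,\qquad \hat v=K_2(K_1+K_2+N_1)^{-1}y,$$
and let $\mathcal H=(Y_1,M_0,M_1,\Omega)$. We claim that
$$\mathbb E[v|\mathcal H]\approx\hat v.\tag{16}$$
In words: even after decoding its own message, receiver 1 cannot estimate the other user's signal better than linearly.

For each $k$ we have $u_{02}+G_k^{-1}Z_k\approx\Gamma_k$, where $\Gamma_k\sim\gamma_{K_1+N_k}$ is independent of $(v,M_0,\Omega)$. Since $(2,M_0)$ is Gaussian, $v+\Gamma_2$ is $(K_2+K_1+N_2)$-Gaussian given $(M_0,\Omega)$.

By (13), for small $\sigma>0$,
$$(K_1+N_1)^{-1}+\sigma I\preceq(K_1+N_2)^{-1}\quad\text{on }\operatorname{range}K_2 .$$
Let $y_\sigma=\sqrt\sigma\,v+Z''$ with a new standard noise $Z''$. Apply Lemma 3(d) to $v$, with $N=K_1+N_2$ and with $H$ formed by stacking $(K_1+N_1)^{-1/2}$ and $\sqrt\sigma I$. It shows that the pair $(v+\Gamma_1,y_\sigma)\approx(y,y_\sigma)$ is Gaussian given $(M_0,\Omega)$, with the covariance it would have if $v\sim\gamma_{K_2}$. By Lemma 3(b),
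$$h(y_\sigma|Y_1,M_0,\Omega)-h(Z'')=\tfrac n2\log\det(I+\sigma C)+o(n),$$
where $C=K_2-K_2(K_1+K_2+N_1)^{-1}K_2$.

Lemma 6(b) gives $H(M_1|Y_1,M_0)=O(\sqrt n)$, so conditioning also on $M_1$ changes the left side by $o(n)$. By the maximum entropy bound,
$$h(y_\sigma|\mathcal H)-h(Z'')\le\tfrac\sigma2\,\mathbb E\big|v-\mathbb E[v|\mathcal H]\big|^2 .$$
Letting $n\to\infty$ and then $\sigma\to0$ gives $\mathbb E|v-\mathbb E[v|\mathcal H]|^2\ge n\operatorname{tr}C-o(n)$. On the other hand, $\hat v$ is $\mathcal H$-measurable, and (3) gives $\mathbb E|v-\hat v|^2=n\operatorname{tr}C+o(n)$. Pythagoras' theorem proves (16).

A direct computation gives
$$-Z_1-\ell=\ell_{1,02}-\ell_{1,0}=\Pi_1(K_1)G_1(v-\hat v).$$
By (2) and (16),
$$\rho_0^{01}\approx\mathbb E[\ell\,|\,Y_1,M_0,M_1].\tag{17}$$
In particular $J_{01}(\delta)\le J_{01}(0)\le nj+o(n)$.

For the reverse inequality, fix $s>0$. We have $h_{01}(s)=h_0(s)-I_1(s)$ and
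$$I_1(s)\le I(X;Y_1^s|M_0,M_2)+O(1)=nr_1(s)+o(n),\qquad I_1(0)=nr_1(0)+o(n).$$
With Lemma 5, this gives $h_{01}(s)-h_{01}(0)\ge n\big(sj/2-O(s^2)\big)-o(n)$. By concavity, and since $J_{01}\le nt$, the left side is at most $\frac12\delta nt+\frac12sJ_{01}(\delta)$. Letting $n\to\infty$ and then $s\to0$ gives $J_{01}(\delta)\ge nj-o(n)$ uniformly for $\delta\le n^{-1/4}$.

So the conditional expectation in (17) loses only $o(n)$ of the second moment of $\ell$. Hence $\rho_0^{01}\approx\ell$. This proves hypothesis 2, and Proposition 7 gives the converse in Theorem 1. ∎

**Corollary 9.** Let $G_1,G_2$ be invertible and $\varepsilon<1$. Every code with average joint error at most $\varepsilon$ satisfies, uniformly over $\mu\in[0,1]^3$,
$$\sum_j\mu_j\log|\mathcal M_j|\le n\max_{R'\in\mathcal C}\mu\cdot R'+O(\sqrt n).$$

*Proof.* Lemma 6, inequality (11), and the choice of $\lambda^\circ$ in Lemma 8 do not use the point $R$. Together they give the bound for strictly ordered $\mu$, with a uniform constant. Symmetry and continuity extend it to $\mu_0\ge\max(\mu_1,\mu_2)$. For other $\mu$, raise $\mu_0$ to $\max(\mu_1,\mu_2)$. This does not change the maximum over $\mathcal C$, since common rate can be used as private rate. ∎

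## 6. The converse in Theorem 2

### 6.1 Enhancement preserves the dispersion

We use the enhancement of [2], in a form that allows singular gains. Put $H_k(S)=G_k^T\Pi_k(S)G_k$. The Karush–Kuhn–Tucker conditions at $K$ give $\nu\ge0$ and matrices $\Theta_k\succeq0$ with $\Theta_kK_k=0$, such that
$$T_k=H_k(S_k)+\Theta_k,\qquad T_k'=H_k(S_{k-1})+\Theta_k$$
satisfy
$$\mu_mT_m=\nu I,\qquad \mu_kT_k=\mu_{k+1}T_{k+1}'\quad(k<m).$$
Since $R_m>0$, we have $G_m\ne0$. Hence $\nu>0$ and $\operatorname{tr}S_m=P$. Since $T_k'\succeq T_k$, downward induction shows that all these matrices are positive definite.

The resolvent identity and $\Theta_kK_k=0$ give $T_k'-T_k=T_k'K_kT_k$. So we can define
$$N_k=T_k^{-1}-S_k=(T_k')^{-1}-S_{k-1}.$$
Then $N_1\succ0$ and
$$S_k+N_{k+1}=\frac{\mu_{k+1}}{\mu_k}(S_k+N_k),\qquad S_m+N_m=\frac{\mu_m}\nu I.\tag{18}$$
In particular $N_1\prec\dots\prec N_m$.

The inequality $(S_k+N_k)^{-1}\succeq H_k(S_k)$ is equivalent to $G_kN_kG_k^T\preceq I$. Hence, on a jointly Gaussian extension, $Z_k=G_k\tilde Z_k+Z_k^\circ$ with $\tilde Z_k\sim\gamma_{N_k}$ independent of $Z_k^\circ$. Put $\tilde Y_k=X+\tilde Z_k$. Then $Y_k=G_k\tilde Y_k+Z_k^\circ$, so our code is a code for the outputs $\tilde Y_k$ with randomized decoders.

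The rates of $K$ are the same in both channels, because
$$\det(I+K_kT_k')=\det\big(I+K_kH_k(S_{k-1})\big).$$
So equality holds in data processing. Given $x_{k+1},\dots,x_m$, the posterior law of $x_k$ is therefore the same from $\tilde y_k$ as from $y_k$. Thus $\mathbf i$ is almost surely the same in both channels, and so is $\mathsf V$.

We may therefore apply Proposition 7 to the enhanced channel, whose gains $N_k^{-1/2}$ are invertible. We drop the tildes. In these coordinates $Y_k^\delta$ has noise covariance $(1+\delta)N_k$.

### 6.2 Verification of the hypotheses

We have
$$\mu\cdot I(\delta)=\mu_mh(Y_m^\delta)+\sum_{k<m}\big[\mu_kh(Y_k^\delta|M_{>k})-\mu_{k+1}h(Y_{k+1}^\delta|M_{>k})\big]-\mu_1h(Y_1^\delta|X).$$
Put $g_k(S)=h(\gamma_{S+(1+\delta)N_k})$.

Lieb's form of the entropy power inequality [11] states that, for independent $A,B$ and $\theta\in[0,1]$,
$$h(\sqrt\theta A+\sqrt{1-\theta}B)\ge\theta h(A)+(1-\theta)h(B).$$
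Apply it conditionally, with $\theta=\mu_k/\mu_{k+1}$, $A=Y_k^\delta$ and $B\sim\gamma_{(1+\delta)(S_k+N_k)}$. By (18), for any input and any conditioning variable, the $k$th bracket is at most $\mu_kg_k(S)-\mu_{k+1}g_{k+1}(S)$ at $S=(1+\delta)S_k$. The gradient in $S$ vanishes there, so replacing $(1+\delta)S_k$ by $S_k$ costs $O(n\delta^2)$.

Also, by the power constraint and (18),
$$h(Y_m^\delta)\le\frac{nt}2\log\frac{2\pi e\,(P+(1+\delta)\operatorname{tr}N_m)}t=g_m(S_m)+O(n\delta^2).$$
Summing these bounds proves hypothesis 3 with $\mathcal N=\{\mu\}$.

Now consider any codes with $\mu\cdot I(0)\ge n\mu\cdot r(K)-o(n)$. At $\delta=0$, each of the $m$ bounds above is tight up to $o(n)$.

For $k<m$, rotate $X$ with an independent $\Gamma\sim\gamma_{S_k}$, which attains the $k$th bound. Apply (10) to receivers $k$ and $k+1$. Exactly as in (12), we obtain
$$(\mu_{k+1}-\mu_k)\,I(Y_k';Y_{k+1}''|M_{>k})=o(n)$$
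uniformly in the angle. By Lemma 4, $(k,M_{>k})$ is Gaussian.

Tightness of the last bound gives $D(P_{Y_m}\|\gamma_{S_m+N_m})=o(n)$, so $(m,\emptyset)$ is Gaussian too. This proves (3) and hypothesis 1.

For $k\ge2$ we have $N_{k-1}\prec N_k$. So Lemmas 3(d) and 5(c) show that $(k,M_{>k-1})$ is Gaussian and regular. For $k=1$ this is trivial. This proves hypothesis 2. Lemma 5 also gives $I_k(0)=nr_k(K)+o(n)$.

First apply this to codes with vanishing error and rates tending to $R$. They qualify because $r(K)\in\mathcal C$ by dirty paper coding, so that $\mu\cdot R\ge\mu\cdot r(K)$. Fano's inequality then gives $R=r(K)$.

By Lemma 6(b), the codes of §4 now qualify as well. Proposition 7 gives the converse in Theorem 2. ∎

## 7. Achievability

**Proposition 10.** Let $r(K)=\bar R$, with $R$ positive, and let $z\in\mathcal Z$. Suppose that
$$\bar L+z\le\sum_l\theta_l\,(r^l-\bar R)$$
coordinatewise, for finitely many $\theta_l>0$ and rate vectors $r^l$ of schemes. In Theorem 1 these may use either encoding order. Then $L$ is achievable under the maximal form of the criterion.

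*Proof.* We treat the common-message case. For Theorem 2, omit $x_0$ and $M_0$. Fix $\eta\in(0,1)$. Constants $C$ and implied constants do not depend on $\eta$.

Use scheme $l$ on a block of $\lfloor\theta_l\sqrt n\rfloor$ columns, and use $K$ on the remaining main block.

**Auxiliaries.** Within a block, write $x_j=E_jg_j$ with $g_j$ standard Gaussian of dimension $\operatorname{rank}K_j$. Call the private components on which receiver $k$'s private information density is conditioned *earlier*. Denote them by $e_k$ and their sum by $s_k$.

Let $\Xi_k$ be the linear least-squares filter that estimates $g_k$ from $y_k-G_k(x_0+s_k)$. Following Costa [12], put $U_k=g_k+\Xi_kG_ks_k$. Then $U_k-\Xi_k(y_k-G_kx_0)$ is the estimation error, which is independent of $(y_k,x_0,e_k)$. Hence $p(U_k|y_k,x_0)=p(U_k|y_k,x_0,e_k)$, and pointwise
$$\imath(U_k;y_k|x_0)=\imath(U_k;e_k|x_0)+\imath(x_k;y_k|x_0,e_k).\tag{19}$$

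**Codebook.** For each $m_0$, draw $x_0(m_0)$ from its Gaussian law. For each $(m_0,m_k)$ and each block, of length $n'$, draw a bin of
$$\big\lceil\exp\big(n'I(U_k;e_k|x_0)+C\eta\sqrt{n'}\big)\big\rceil$$
independent words from the marginal law of $U_k$. A *candidate* for $(m_0,m_k)$ consists of one word from each of its bins. Let $W_k$ be the number of candidates for one pair.

**Encoding.** Work block by block, in that block's encoding order. Given the earlier components, a word $U_k$ determines $g_k$. Call the stacked matrix $g$ of the components chosen so far *good* if every entry of $gg^T-n'I$ is at most $\eta\sqrt{n'}$ in absolute value. The encoder requires $g_0$ to be good, and at each later stage it chooses a word that keeps $g$ good. It sends $\sum_jE_jg_j$, or $0$ if it fails.

Appending fresh standard Gaussian rows to a good matrix keeps it good with probability at least $c_\eta>0$, for large $n'$. This follows from the rotation and central limit argument used for (4).

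The density $\imath(U_k;e_k|x_0)$ is a constant plus a quadratic form in $g$. So on good matrices its sum over the block is $n'I(U_k;e_k|x_0)+O(\eta\sqrt{n'})$. By change of measure, for large enough $C$, each word in the bin is acceptable with probability at least
$$c_\eta\exp\big(-n'I(U_k;e_k|x_0)-C\eta\sqrt{n'}\big).$$
There are boundedly many stages, so encoding succeeds with probability at least some $c_\eta'>0$.

**Decoding.** Receiver $k$ looks for the unique $(m_0,m_k)$ having a candidate with
$$\imath(U_k;Y_k|x_0)\ge\log(n|\mathcal M_k|W_k),\qquad \imath(x_0,U_k;Y_k)\ge\log(n|\mathcal M_0||\mathcal M_k|W_k).$$
Candidates with a wrong $m_0$ are independent of $Y_k$. Those with the right $m_0$ and a wrong $m_k$ are independent of $Y_k$ given $x_0$. In each case the relevant $e^{\imath}$ has conditional mean $1$. By Markov's inequality, some wrong pair passes with probability at most $2/n$.

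Now fix good transmitted components. On the main block, the sum of $\mathbf i$ equals its nominal mean plus $(Q_i)_i+O(\eta\sqrt n)$, where $u_M$ is now the sum of the components outside $M$. The limit (4) holds uniformly over good components. Each short block contributes its nominal mean plus $O_P(n^{1/4})$. So coordinate $i$ of the total is at least
$$n\bar R_i+\sqrt n(\bar L_i+z_i)+Q_i-O(\eta\sqrt n)-o_P(\sqrt n).$$

Take $\log|\mathcal M_j|=nR_j+\sqrt n(L_j-C'\eta)+O(1)$ with $C'$ large. By (19), apart from an event of vanishing probability, the true candidate passes test $i$ whenever $-Q_i/\sqrt n\le z_i$.

By Markov's inequality, the expected fraction of tuples for which a wrong pair passes with probability above $n^{-1/2}$ tends to zero. So there is a codebook in which a fraction at least $c_\eta'/2$ of the tuples are encoded successfully and meet the criterion up to a uniform $o(1)$. Call these tuples *usable*.

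**Maximal error.** We use the grouping idea of Willems [13]. Split each message set independently at random into ordered groups of size $n^2$, discarding any remainder. For a fixed tuple of groups, reveal its $n^2$ diagonal tuples one at a time. All message sets are exponentially large, so each revealed tuple is usable with conditional probability at least $c_\eta'/4$. Thus none is usable with probability at most $e^{-c_\eta'n^2/4}$.

There are only $e^{O(n)}$ tuples of groups, so for some splitting each contains a usable tuple. Use the groups as the new messages, and always send a usable tuple. This costs $O(\log n)$ in each $\log|\mathcal M_j|$.

**Input constraint.** Every word sent satisfies $XX^T\preceq nS+C\eta\sqrt n\,I$ for some $S\in\mathcal S$. Since $\mathcal S$ is convex and contains a positive multiple of $I$, appending $O(\eta\sqrt n)$ zero columns restores the constraint. This changes $L$ by $O(\eta)$. Finally, let $\eta\to0$ slowly with $n$. ∎

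We use one fact from convex geometry. If $\lambda\cdot d<0$ for every nonzero $\lambda$ in the polar of a convex cone, then $d$ is interior to the closure of the cone, and so belongs to the cone. The set of achievable $L$ is closed. After decreasing $L$ slightly, we may therefore assume that the inequalities in the theorems are strict for nonzero multipliers.

**Achievability in Theorem 1.** Consider the convex cone generated by

* the vectors $r(K')-\bar R$ and $r'(K')-\bar R$, over all schemes $K'$;
* the negative orthant;
* the vectors $(1,0,0,-1)$ and $(0,-1,1,0)$.

Its polar is $\mathcal N$, so it contains $\bar L+z$. Let $\sigma_1,\sigma_2\ge0$ be the coefficients of the last two generators. Then
$$L'=L+(\sigma_1+\sigma_2,\,-\sigma_1,\,-\sigma_2)$$
satisfies the hypothesis of Proposition 10. Carrying $\sigma_k\sqrt n$ nats of $M_k$ in the common message turns a code for $L'$ into a code for $L$. ∎

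**Achievability in Theorem 2.** Take the cone generated by the vectors $r(K')-R$ and the negative orthant. Its polar consists of the $\lambda\ge0$ for which $K$ maximizes $\lambda\cdot r$.

For $k<m$, scale $K_k$ by $1+\epsilon$ and rescale $K_m$ to keep the total trace fixed. This is feasible for both signs of $\epsilon$. It leaves $r_1,\dots,r_{k-1}$ unchanged and changes $r_k$ at a nonzero rate. We obtain $m-1$ linearly independent tangent vectors, all orthogonal to the polar. So the polar is the ray through $\mu$, and Proposition 10 applies. ∎

## 8. An example

Take $t=2$, total power $75$, and $G_k=N_k^{-1/2}$ with
$$N_1=\operatorname{diag}(12,39),\qquad N_2=\operatorname{diag}(36,13).$$
This channel is not degraded. Let $\lambda=(3,4,2,6)$, so that $\mu=(10,7,8)$.

The maximizer of $\lambda\cdot r$ is unique, and hence diagonal by sign symmetry. On an antenna with noise variances $(n_1,n_2)$, the marginal gains in $2\lambda\cdot r$ at power level $x$ for $M_1$, $M_2$ and $M_0$ are
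$$\frac7{x+n_1},\qquad\frac8{x+n_2},\qquad\frac4{x+n_1}+\frac6{x+n_2}.$$
Using the largest gain at each level, down to the value $1/6$, gives
$$K_1=\operatorname{diag}(12,0),\qquad K_2=\operatorname{diag}(0,13),\qquad K_0=\operatorname{diag}(24,26),$$
and $R=\frac12(\log3,\log2,\log2)$.

Varying the four positive powers with their sum fixed gives three independent tangent vectors, so $\mathcal N$ is the ray through $\lambda$. By §2.4, both receivers have the dispersion block
$$\frac1{16}\begin{pmatrix}6&5\\5&11\end{pmatrix}.$$
Let $\Psi$ be the centred Gaussian distribution function with this covariance. Under the individual criterion, $L$ is achievable if and only if
$$10L_0+7L_1+8L_2\le-\min_{\Psi(z,z')\ge1-\varepsilon_1}(3z+4z')-\min_{\Psi(z,z')\ge1-\varepsilon_2}(2z+6z').$$
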